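\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\End}{\operatorname{End}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Gal}[1]{\operatorname{Gal}(\overline{K}/#1)}
\newcommand{\EndKBar}{\operatorname{End}^0_{\overline{K}}(A)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Recovering the endomorphism field of an abelian surface from Frobenius discriminants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian surface over a number field whose geometric endomorphism algebra is a field $E$. Lombardo showed that $\disc(E)$ can be read off from the greatest common divisor of the discriminants of the Frobenius fields of $A$. We give a short proof of his theorem in its full generality, whose only deep input is Faltings's theorem. For each prime $p$, a single open condition on the $p$-adic Galois representation yields reductions that are at once simple and ordinary, and whose Frobenius field is unramified over $E$ above $p$.
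\end{abstract}

\section{Introduction}

Characteristic polynomials of Frobenius are among the few invariants of an abelian surface $A$ over a number field $K$ that are cheap to compute, and it is natural to use them to bound the algebra $E=\EndKBar$. Lombardo \cite{Lom} did so in his algorithm for the endomorphism ring of a genus-2 Jacobian. The central result behind that algorithm, \cite[Theorem 4.13]{Lom}, concerns the case where $E$ is a field. It amounts to the formula
\[
\gcd\nolimits_v \disc \Q(\pi_v)=\disc(E)^{4/[E:\Q]},
\]
where $\pi_v$ is the Frobenius endomorphism of the reduction at $v$, and $v$ runs over the places of good ordinary reduction for which $\pi_v^4$ has irreducible characteristic polynomial. The purpose of this note is to give a simpler proof of this theorem.

The difficulty is to find, for each prime $p$, a place $v$ with three properties: ordinarity, irreducibility, and absence of ramification above $p$ in $\Q(\pi_v)/E$. In \cite{Lom} these come from three separate density theorems, due respectively to Sawin \cite{Saw}, Achter \cite{Ach} and Zarhin \cite{Zar}. That proof also uses the Mumford--Tate conjecture for surfaces, the component groups determined in \cite{FKRS}, and explicit computations of integral centralizers, with a special choice for $p=2$. We use none of these. Instead we ask that Frobenius be $p$-adically close to the identity and that the primes of $E$ above $p$ be \emph{inert} in $\Q[\pi_v^4]$. The first requirement forces ordinarity, and the second gives both of the other properties. Inertness is unaffected by the substitution $X\mapsto 1+tX$, so the two requirements are compatible, and it suffices to write down one suitable element of the Lie algebra of the image of Galois.

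The note is organized as follows. Section \ref{sect:Prelim} lists the standard facts we use and proves a criterion for ordinary reduction. Section \ref{sect:Field} contains the statement and proof of the theorem, followed by its consequence for the algorithm.

We close this introduction by indicating where the ingredients come from. Prescribing the completion of a Frobenius field by means of Chebotarev's theorem goes back to an exercise of Serre \cite[Ch.~IV, \S2.2]{SerAb} and was developed by Zarhin \cite{Zar}, who also builds symplectic spaces from trace forms. Detecting simplicity by an irreducibility condition at an auxiliary prime is the starting point of \cite{Cha} and \cite{Ach}. Lemma \ref{lem:Ordinary} is the argument of Katz and Ogus \cite[Proposition 2.7]{Ogu}, in the form given by Fit\'e \cite[\S2]{Fit}. The Lie algebras met in lemma \ref{lem:Inert} were determined by Serre \cite{SerRes} and Ribet \cite{Rib}; we rederive the part we need. Our contribution is to arrange these ideas so that one local condition does all the work. For abelian varieties of any dimension, related methods for bounding the endomorphism algebra and recovering its center are given in \cite[\S7]{CMSV} and \cite{CLV}; their sharpness rests on the Mumford--Tate conjecture and on work of Zywina.

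\section{Preliminaries}\label{sect:Prelim}

\subsection{Notation}

Throughout, $A$ is an abelian surface over a number field $K$, and $E=\EndKBar=\End_{\overline K}(A)\otimes\Q$ is assumed to be a field. For a place $v$ of good reduction, the residue field $\mathbb{F}_v$ has characteristic $p_v$ and cardinality $q_v$, the reduction is $A_v$, and its Frobenius endomorphism is $\pi_v$. The characteristic polynomial of $\pi_v$ is
\[
f_v(x)=x^4+a_vx^3+b_vx^2+q_va_vx+q_v^2\in\mathbb{Z}[x],
\]
and that of $\pi_v^4$ is denoted by $f_v^{[4]}(x)$. As in \cite{Lom}, we set
\[
\Omega_K'=\bigl\{v \text{ of good reduction} : f_v^{[4]} \text{ is irreducible over } \Q \text{ and } p_v\nmid b_v\bigr\}.
\]
For $v\in\Omega_K'$ we let $F(v)$ be the quartic CM field $\Q(\pi_v)=\Q(\pi_v^4)$.

The group $H_1(A(\mathbb{C}),\Q)$ is an $E$-vector space, so $d=4/[E:\Q]$ is an integer. For a prime $p$, the rational Tate module $V=V_p(A)\cong H_1(A(\mathbb{C}),\Q)\otimes\Q_p$ is therefore free of rank $d$ over $E_p=E\otimes\Q_p=\prod_{\lambda\mid p}E_\lambda$. We write $V=\bigoplus_{\lambda\mid p}V_\lambda$ for the resulting decomposition, and $\rho_p$ for the representation of $\Gal{K}$ on $V$.

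\subsection{Standard facts}\label{sect:Facts}

We shall use the following classical results.
\begin{enumerate}
\item[(a)] (Weil; \cite[\S\S19, 21]{Mum}) The complex roots of $f_v$ have absolute value $\sqrt{q_v}$. For $p\neq p_v$, the algebra $\End^0_{\overline{\mathbb{F}}_v}(A_v)\otimes\Q_p$ acts faithfully on $V_p(A_v)$, and $\pi_v$ acts with characteristic polynomial $f_v$.
\item[(b)] (Reduction; \cite[\S1]{ST}) Let $p\neq p_v$. A place of $\overline K$ above $v$ gives an embedding $E\hookrightarrow\End^0_{\overline{\mathbb{F}}_v}(A_v)$ and an $E$-linear identification $V=V_p(A_v)$, under which the Frobenius elements at that place act as $\pi_v$.
\item[(c)] (Polarizations; \cite[\S\S20, 21]{Mum}) The space $V$ carries a symplectic form that Galois preserves up to scalars. If $E$ is totally real, its elements are self-adjoint for this form.
\item[(d)] (Chebotarev; \cite[Ch.~I, \S2.2]{SerAb}) In the absolute Galois group of a number field, the Frobenius elements at the places with prime residue field are dense, even after finitely many places are discarded.
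\item[(e)] (Krasner; \cite[Ch.~II, \S2]{Lan}) Let $h$ be a monic irreducible polynomial over a finite extension of $\Q_p$. Every monic polynomial of the same degree that is close enough to $h$ is irreducible and defines the same extension.
\end{enumerate}

\subsection{Ordinary reduction}\label{sect:Ordinary}

Given a prime $p$, fix a finite extension $K'$ of $K$ over which the endomorphisms of $A_{\overline K}$, the points of $A[p^4]$ and the $p^4$-th roots of unity are all defined. The elements of the group
\[
G=\rho_p(\Gal{K'})
\]
are $E_p$-linear, and are congruent to $1$ modulo $p^4$ on $T_p(A)$.

Call a place $v$ of $K$ \emph{admissible} if $A$ has good reduction at $v$, $p_v\neq p$, and $v$ lies below a place $w$ of $K'$ with prime residue field. In that case $\mathbb{F}_v=\mathbb{F}_w$, so a Frobenius element at $w$ is also one at $v$. By (d), every nonempty open subset of $\Gal{K'}$ contains Frobenius elements at infinitely many admissible places.

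\begin{lemma}[Katz, Ogus]\label{lem:Ordinary}
If $v$ is admissible, then $p_v\nmid b_v$.
\end{lemma}

\begin{proof}
Put $q=q_v=p_v$. By the choice of $K'$ we have $f_v\equiv(x-1)^4$ and $q\equiv1$ modulo $p^4$. Suppose that $b_v=qc$ with $c\in\mathbb{Z}$; then $c\equiv 6 \pmod{p^4}$. Now $b_v$ is the sum of the six products $\alpha_i\alpha_j$ ($i<j$) of the roots of $f_v$, each of absolute value $q$, so $|c|\leq6$. As $p^4>12$, we get $c=6$, and all six products equal $q$. The four roots are then all equal to $\sqrt q$ or all equal to $-\sqrt q$. This is absurd, because their sum is an integer and $q$ is prime.
\end{proof}

\subsection{A theorem of Faltings}\label{sect:Faltings}

\begin{theorem}[{Faltings \cite[S\"atze 3, 4]{Fal}}]
The action of $\Gal{K'}$ on $V$ is semisimple, and its commutant is $\End_{K'}(A)\otimes\Q_p=E_p$.
\end{theorem}

The compact group $G$ is a $p$-adic Lie group. Its Lie algebra $\g\subseteq\End_{E_p}(V)$ is the $\Q_p$-span of $\log G$, and for $X\in\g$ we have $\exp(tX)\in G$ for all small $t\in\Q_p$. Since $\log$ and $\exp$ are power series, $G$ and $\g$ generate the same associative subalgebra of $\End(V)$.

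By (c) we have $\g\subseteq\mathfrak{sp}(V)\oplus\Q_p$. Let $\s$ be the projection of $\g$ to $\mathfrak{sp}(V)$. It is a Lie algebra whose elements differ from those of $\g$ by scalars, so
\begin{equation}\label{eq:Faltings}
\s \text{ acts semisimply on } V, \text{ with commutant } E_p.
\end{equation}
This statement is preserved by extension of scalars to $\Qpbar$, which we indicate by writing $\overline{\s}$ and $\overline V$.

\section{Computing the discriminant of $\EndKBar$}\label{sect:Field}

\begin{theorem}[{Lombardo \cite[Theorem 4.13]{Lom}}]\label{thm:Main}
Let $A/K$ be an abelian surface for which $E=\EndKBar$ is a field. Then $\disc(E)$ divides $\gcd_{v\in T}\disc F(v)$ for every $T\subseteq\Omega_K'$. Moreover,
\[
\gcd\nolimits_{v\in\Omega_K'}\disc F(v)=
\begin{cases}
\disc(E) & \text{if $E$ is $\Q$ or a quartic CM field,}\\
\disc(E)^2 & \text{if $E$ is a real quadratic field.}
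\end{cases}
\]
\end{theorem}

In each of the three cases the right-hand side is the positive integer $\disc(E)^d$. The proof rests on two lemmas, the first of which accounts for the divisibility.

\begin{lemma}\label{lem:Embedding}
Let $v$ be a place of good reduction such that $f_v^{[4]}$ has distinct roots. Then the subalgebra $\Q[\pi_v^4]$ of $\End^0_{\overline{\mathbb{F}}_v}(A_v)$ is isomorphic to $\Q[x]/(f_v^{[4]})$ and contains $E$.
\end{lemma}

\begin{proof}
Take any prime $p\neq p_v$. Since $\pi_v^4$ has four distinct eigenvalues on $V$, its minimal polynomial is $f_v^{[4]}$ and its centralizer in $\End(V)$ has dimension $4$. By (a), its centralizer in $\End^0_{\overline{\mathbb{F}}_v}(A_v)$ has dimension at most $4$, and hence is $\Q[\pi_v^4]$. A Frobenius element $\sigma$ at $v$ acts on $E$ as a field automorphism, whose order divides $[E:\Q]$ and therefore $4$. Thus $\pi_v^4=\rho_p(\sigma^4)$ commutes with $E$.
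\end{proof}

Now fix a prime $p$, and let $K'$, $G$, $\g$ and $\s$ be as in section \ref{sect:Prelim}.

\begin{definition}\label{def:Inert}
An operator $Y\in\End_{E_p}(V)$ is \textbf{inert} if
\begin{enumerate}
\item[(i)] as a $\Q_p$-linear operator, $Y$ has four distinct eigenvalues in $\Qpbar$;
\item[(ii)] for each $\lambda\mid p$, the characteristic polynomial $\chi_\lambda\in E_\lambda[x]$ of $Y$ on $V_\lambda$ is irreducible and defines an unramified extension of $E_\lambda$.
\end{enumerate}
\end{definition}

By (e), the inert operators form an open subset of $\End_{E_p}(V)$. This subset is stable under $Y\mapsto c+tY$ for all $c\in\Q_p$ and $t\in\Q_p^\times$.

\begin{lemma}\label{lem:Inert}
If $E$ is $\Q$, a real quadratic field or a quartic CM field, then $\g$ contains an inert operator.
\end{lemma}

\begin{proof}
As adding a scalar does not affect inertness, it is enough to find one in $\s$.
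\begin{itemize}
\item \emph{$E$ is quartic.} Here $d=1$, so (ii) is automatic. By \eqref{eq:Faltings}, $\s$ acts on the four eigenlines of $E$ in $\overline V$ through four distinct linear maps $\s\to\Qpbar$. Any element outside the six proper subspaces on which two of these maps agree satisfies (i).

\item \emph{$E$ is real quadratic.} By (c), the two eigenspaces $V_1,V_2$ of $E$ in $\overline V$ are orthogonal symplectic planes, so $\overline\s\subseteq\mathfrak{sl}(V_1)\times\mathfrak{sl}(V_2)$. By \eqref{eq:Faltings} they are irreducible and non-isomorphic $\overline\s$-modules. Proper subalgebras of $\mathfrak{sl}_2$ are solvable, so $\overline\s$ surjects onto both factors. By Goursat's lemma it is either the whole product or isomorphic to $\mathfrak{sl}_2$. The latter is impossible, since $\mathfrak{sl}_2$ has only one irreducible module of dimension $2$. Hence $\s=\mathfrak{sl}_2(E_p)$ in any $E_p$-basis of $V$.

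The elements $u=(u_\lambda)\in E_p^\times$ for which every $E_\lambda(\sqrt{u_\lambda})$ is the unramified quadratic extension of $E_\lambda$ form a nonempty open set, so we can choose such a $u$ outside $\Q_p$. Its two images $u_1,u_2$ in $\Qpbar$ are then distinct and nonzero. The matrix $\left(\begin{smallmatrix}0&u\\1&0\end{smallmatrix}\right)\in\s$ has eigenvalues $\pm\sqrt{u_1},\pm\sqrt{u_2}$ and $\chi_\lambda=x^2-u_\lambda$, so it is inert.

\item \emph{$E=\Q$.} By \eqref{eq:Faltings}, the algebra $\overline\s\subseteq\mathfrak{sp}_4$ acts irreducibly. It is therefore semisimple \cite[\S19.1]{Hum}, of rank at most $2$ and dimension at most $10$, so it is one of $\mathfrak{sl}_3$, $\mathfrak{sl}_2\times\mathfrak{sl}_2$, $\mathfrak{sl}_2$ and $\mathfrak{sp}_4$. The first has no irreducible module of dimension $4$. For the second, the only faithful one is the tensor product of the standard modules, which is orthogonal and not symplectic.

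If $\overline\s\cong\mathfrak{sl}_2$, then $\overline V$ is the symmetric cube of the standard module. The eigenvalues of each element of $\g$ then form an arithmetic progression, so those of each element of $G$ form a geometric progression. For an admissible $v$, the $p_v$-adic valuations of the roots of $f_v$ thus form an arithmetic progression. But by lemma \ref{lem:Ordinary} and the Newton polygon, these valuations are $0,0,1,1$. Hence $\s=\mathfrak{sp}(V)$.

Let $L$ be the unramified quartic extension of $\Q_p$, let $\iota$ be its automorphism of order $2$, and choose $\delta\neq0$ with $\iota(\delta)=-\delta$. Every proper subextension of $L$ is fixed by $\iota$, so $L=\Q_p(\delta)$. The form $\langle x,y\rangle=\operatorname{Tr}_{L/\Q_p}(\delta x\,\iota(y))$ is symplectic and satisfies $\langle\delta x,y\rangle+\langle x,\delta y\rangle=0$. Symplectic spaces of equal dimension are isomorphic, so we may identify $V$ with $L$. Multiplication by $\delta$ is then an inert element of $\s$.\qedhere
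\end{itemize}
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Main}]
For $v\in\Omega_K'$, lemma \ref{lem:Embedding} shows that $F(v)$ is an extension of $E$, necessarily of degree $d$. Therefore
\begin{equation}\label{eq:Tower}
|\disc F(v)|=|\disc(E)|^d\cdot n_v,
\end{equation}
where $n_v$ is the norm of the relative discriminant of $F(v)/E$. This proves the divisibility. To prove the equalities we must find, for each prime $p$, a place $v\in\Omega_K'$ with $p\nmid n_v$.

By lemma \ref{lem:Inert} there is an inert $X\in\g$. Since $(\exp(4tX)-1)/(4t)$ tends to $X$ as $t\to0$, it is inert for small $t\neq0$, and so is $\exp(4tX)=\exp(tX)^4$. Hence the open set
\[
U_p=\{\sigma\in\Gal{K'} : \rho_p(\sigma)^4\text{ is inert}\}
\]
is nonempty, and contains a Frobenius element at an admissible place $v$. We check that $v$ is as required.

By (i) and lemma \ref{lem:Embedding}, the algebra $F=\Q[\pi_v^4]\cong\Q[x]/(f_v^{[4]})$ contains $E$. By (a) and (b), $F\otimes\Q_p$ is the subalgebra $E_p[\pi_v^4]$ of $\End(V)$. Taking $\lambda$-components and using (ii), we find that for every $\lambda\mid p$
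\[
F\otimes_EE_\lambda\cong E_\lambda[x]/(\chi_\lambda)
\]
is an unramified field extension of $E_\lambda$. As $F$ embeds in this field, $f_v^{[4]}$ is irreducible. Lemma \ref{lem:Ordinary} gives $p_v\nmid b_v$, so $v\in\Omega_K'$ and $F=F(v)$. Finally, every $\lambda\mid p$ is unramified in $F(v)$, that is, $p\nmid n_v$.
\end{proof}

Algorithm 4.15 of \cite{Lom} computes the greatest common divisor of the numbers $\disc F(v)$ for $v\in\Omega_K'$ of norm up to a bound $B$. By the above, the result is always a multiple of $\disc(E)^d$, and equals it once $B$ is large. The proof also shows that two places suffice, one of which is arbitrary; compare \cite[Theorem 1.1]{CLV} for intersections of Frobenius fields.

\begin{corollary}
Let $E$ be $\Q$, a real quadratic field or a quartic CM field. For each $v_1\in\Omega_K'$ there are infinitely many $v_2\in\Omega_K'$ such that $\gcd(\disc F(v_1),\disc F(v_2))=\disc(E)^d$.
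\end{corollary}

\begin{proof}
Let $S$ be a nonempty finite set of primes containing those that divide $n_{v_1}$, and choose one field $K'$ that satisfies the requirements of section \ref{sect:Ordinary} for all $p\in S$. Each $\rho_p(\Gal{K'})$ is a pro-$p$ group, so these groups have coprime orders and $\Gal{K'}$ surjects onto their product. Hence the open set $\bigcap_{p\in S}U_p$ is nonempty. The argument above now gives infinitely many $v_2\in\Omega_K'$ with $n_{v_2}$ prime to every $p\in S$, and \eqref{eq:Tower} concludes the proof.
\end{proof}

\begin{remark}
Like the original proof, this one gives no explicit value of $B$ beyond which the greatest common divisor is stable.
\end{remark}

\end{document}
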